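\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Frames and bounded surjections of Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aramba\v si\'c and Baki\'c identified the adjointable surjections from $\ell^2(\A)$ onto a Hilbert $\A$-module with its frames and outer frames. We drop adjointability and countability. Bounded surjections from $\ell^2(I,\A)$ correspond to weak frames of left multipliers. For $\sigma$-unital $\A$ we prove that all of them, for all $I$, come from Parseval frames or outer Parseval frames after a bounded change of coordinates if and only if $\A$ contains no isomorphic copy of $c_0(\omega_1)$. For frame bounds $A$ and $B$, the optimal bound for the condition number of this change is $\sqrt{B/A}+\sqrt{B/A-1}$. A local form of the same condition characterizes, among all $C^*$-algebras, those over which every module with a non-standard frame has a standard one. For commutative $\sigma$-unital algebras, and for separable algebras with the corona factorization property, we also determine which outer frames can be turned into frames.
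\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a $C^*$-algebra. We consider right Hilbert $\A$-modules, with inner products linear in the second variable. For such modules $E$ and $X$ we write $\mathbb L(E,X)$, $\BB(E,X)$ and $\KK(E,X)$ for the bounded, the adjointable and the generalized compact module maps, respectively. An \emph{automorphism} of $E$ is a bijection in $\mathbb L(E,E)$; it need not be adjointable. The multipliers and the left multipliers of $X$ form the spaces
$$M(X)=\BB(\A,X),\qquad LM(X)=\mathbb L(\A,X),$$
and $X\subseteq M(X)\subseteq LM(X)$. We write $va$ for $v(a)$. The orthogonal sum of copies of $\A$ indexed by a set $I$ is denoted by $\ell^2(I,\A)$, its coordinate embeddings by $e^{(i)}:\A\to\ell^2(I,\A)$, and $\ell^2(\A)=\ell^2(\NN,\A)$. Our reference for Hilbert $C^*$-modules is \cite{La}.

\begin{definition}
Let $(v_i)_{i\in I}$ be a family in $M(X)$. Suppose that there are constants $A,B>0$ such that
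\begin{equation}\label{frame}
A\la x,x\ra\le\sum_{i\in I}\la x,v_i\ra\la v_i,x\ra\le B\la x,x\ra,\quad\forall x\in X,
\end{equation}
with the sum convergent in norm. The family is a \emph{frame} if all $v_i$ lie in $X$, and an \emph{outer frame} otherwise. It is \emph{Parseval} if $A=B=1$. Its \emph{synthesis operator} is the map $(a_i)_i\mapsto\sum_iv_ia_i$ from $\ell^2(I,\A)$ to $X$.
\end{definition}

Frames in this sense are the standard frames of M.~Frank and D.~Larson \cite{FL}. Outer frames were introduced by Lj.~Aramba\v si\'c and D.~Baki\'c, who proved the following.

\begin{theorem}[{\cite[Proposition 3.6 and Theorem 3.19]{AB}}]\label{ABthm}
Passing to the synthesis operator is a bijection from the frames and outer frames for $X$ indexed by $\NN$ onto the adjointable surjections from $\ell^2(\A)$ to $X$.
\end{theorem}

For Hilbert spaces the same statement holds for all bounded surjections and all index sets. For modules it does not.

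\begin{example}\label{first}
Let $\A$ be unital and infinite dimensional, and let $(a_n)_{n\ge2}$ be mutually orthogonal positive elements of norm one. For $\beta>0$ the formula
$$T((c_n)_n)=c_1+\beta\sum_{n\ge2}a_nc_n$$
defines a bounded surjection from $\ell^2(\A)$ to $\A$. It is not adjointable, because $\sum_na_n^2$ does not converge in norm. However, let $G$ be the automorphism of $\ell^2(\A)$ that replaces $c_1$ by $c_1-\beta\sum_{n\ge2}a_nc_n$. Then $TG$ is the synthesis operator of the Parseval frame $1,0,0,\ldots$
\end{example}

So one may hope that Theorem~\ref{ABthm} covers every bounded surjection from every $\ell^2(I,\A)$, up to a change of coordinates in the domain. We determine the $\sigma$-unital algebras for which this is true, and the exact cost of the change.

The closest earlier results are the following. L.G.~Brown \cite{Br} showed that countably generated modules which are isomorphic as Banach modules are unitarily equivalent, and that countability cannot be dropped. Brown and H.~Lin \cite{BL} proved that countably generated modules over separable algebras are projective. For separable $\A$ and countable $I$, these two results already give a change of coordinates, though not the optimal estimate for it. Non-standard frames, for which the sum in \eqref{frame} converges only in $\A^{**}$, go back to \cite{FL}. H.~Li \cite{Li} found a module without such frames. M.B.~Asadi and Z.~Hassanpour-Yakhdani \cite{AH} recently proved that all Hilbert $\A$-modules have them only if $\A$ is an algebra of compact operators. D.~Fufaev \cite{Fu} constructed commutative algebras which, as modules, have a non-standard frame but no standard one. Theorem~\ref{general} below identifies all algebras over which some module behaves in this way.

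The paper is organized as follows. In Section 2 we introduce weak frames of left multipliers. Theorem~\ref{corr} matches them with the bounded surjections, for arbitrary $\A$ and $I$, and contains Theorem~\ref{ABthm} as its adjointable case.

Section 3 treats countably generated domains. We construct a change of coordinates with condition number at most
$$\Lambda(A,B)=\sqrt{B/A}+\sqrt{B/A-1},$$
and we show that this bound is optimal over every infinite dimensional unital $C^*$-algebra.

Section 4 contains the main results. By Theorem~\ref{main}, if $\A$ is $\sigma$-unital and does not contain the Banach space $c_0(\omega_1)$, then every bounded surjection from any $\ell^2(I,\A)$ comes from a Parseval frame or an outer Parseval frame after such a change. If $\A$ does contain $c_0(\omega_1)$, then some bounded surjection has no right inverse, and its range has neither a frame nor an outer frame. Theorem~\ref{general} is the version for arbitrary $C^*$-algebras.

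In Section 5 we ask when the new coordinates can be chosen so that no outer vectors occur. Theorem~\ref{inner} gives the answer in terms of the kernel for two large classes of algebras, and Example~\ref{euler} shows that this answer is not valid for all separable algebras.

Throughout, $\tilde\A$ is the minimal unitization of $\A$, and $1$ denotes units and identity operators. A \emph{coisometry} is an adjointable map $T$ with $TT^*=1$. Every $T\in\mathbb L(E,X)$ satisfies $\la Ty,Ty\ra\le\|T\|^2\la y,y\ra$. For a state $\varphi$ of $\A$, let $E_\varphi$ be the Hilbert space obtained from the seminorm $\|y\|_\varphi=\varphi(\la y,y\ra)^{1/2}$. Then $T$ induces $T_\varphi:E_\varphi\to X_\varphi$ with $\|T_\varphi\|\le\|T\|$. We use Kasparov's stabilization theorem freely, together with two standard facts. A countably generated module has a Parseval frame. A module $X$ is countably generated exactly when $\KK(X)$ has a strictly positive element, that is, a positive element with dense range.

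\section{Weak frames}

Given $E$ and $X$, let $\LL=\KK(\A\oplus E\oplus X)$, and let $p_\A,p_E,p_X\in M(\LL)$ be the projections onto the three summands. We identify $\A$, $E$ and $X$ with $p_\A\LL p_\A$, $p_E\LL p_\A$ and $p_X\LL p_\A$, so that $\la x,y\ra=x^*y$. Their biduals are the corresponding corners of $\LL^{**}$.

Composition with $T\in\mathbb L(E,X)$ is a left centralizer of $\LL$. Hence it is left multiplication by an element of $p_X\LL^{**}p_E$ of the same norm, which we again call $T$ (see \cite[3.12.3]{Pe} and \cite{Lin}). In this way $T^*$ always makes sense in $\LL^{**}$, and $T$ is adjointable precisely when $T^*X\subseteq E$. Likewise $LM(X)\subseteq p_X\LL^{**}p_\A$. For $v\in LM(X)$ and $x\in X$, the element $\la x,v\ra=x^*v\in\A^{**}$ is the left multiplier $a\mapsto\la x,va\ra$ of $\A$. We put $\la v,x\ra=\la x,v\ra^*$.

\begin{lemma}\label{basic}
Let $T\in\mathbb L(E,X)$ and $A>0$.
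\begin{itemize}
\item[(a)] A self-adjoint $h\in p_X\LL^{**}p_X$ is positive if and only if $x^*hx\ge0$ for all $x\in X$.
\item[(b)] We have $TT^*\ge Ap_X$ if and only if for all $x\in X$ and $\eps>0$ there is $y\in E$ with $Ty=x$ and $\|y\|\le A^{-1/2}\|x\|+\eps$.
\item[(c)] $T$ is adjointable if and only if $x^*TT^*x\in\A$ for all $x\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $\LL^{**}p_X$ that annihilates $X$ also annihilates $\KK(X)$, so it is zero.

(a) Suppose $x^*hx\ge0$ on $X$. By Kaplansky's density theorem the same holds on $X^{**}$. Replacing $x$ by $h_-x$ gives $x^*h_-^3x\le0$. Thus $h_-X=0$ and $h_-=0$. The converse is clear.

(b) The lifting property holds for a Banach space operator exactly when its Banach adjoint is bounded below by $A^{1/2}$, and hence exactly when it holds for the second adjoint. Here the second adjoint is left multiplication by $T$ from $E^{**}$ to $X^{**}$. If $TT^*\ge Ap_X$, take $y=T^*(TT^*)^{-1}x$. Conversely, assume the lifting property. Let $q\le p_X$ be the spectral projection of $TT^*$ for $[0,A']$, where $A'<A$. If $x=qx=Ty$, then $\|x\|\le\|qT\|\|y\|\le\sqrt{A'}\|y\|$. This forces $qX^{**}=0$, so $q=0$.

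(c) Suppose $x^*TT^*x\in\A$, and let $(u_\lambda)$ be an increasing approximate unit for $\KK(E)$. Since $Tu_\lambda^{1/2}\in\LL$, we have $u_\lambda^{1/2}T^*x\in E$. So the elements $x^*Tu_\lambda T^*x$ lie in $\A$, and they increase to $x^*TT^*x$. By Dini's theorem on the quasi-state space of $\A$, they converge in norm. As
$$\|(1-u_\lambda)T^*x\|^2\le\|x^*T(1-u_\lambda)T^*x\|,$$
we get $T^*x=\lim u_\lambda T^*x\in E$. The converse is clear.
\end{proof}

By (b) and the open mapping theorem, $T$ is surjective if and only if
$$Ap_X\le TT^*\le Bp_X$$
for some $A,B>0$. We then call $T$ a \emph{surjection with bounds $A$ and $B$}.

\begin{definition}
A family $(v_i)_{i\in I}$ in $LM(X)$ is a \emph{weak frame} for $X$ if \eqref{frame} holds in $\A^{**}$, where the sum is the supremum of the finite partial sums.
\end{definition}

Weak frames contained in $X$ are the not necessarily standard frames of \cite{FL,Li,AH,Fu}. In \cite{Ba} the term is used for a related notion over von Neumann algebras.

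\begin{theorem}\label{corr}
Let $X$ be a Hilbert module over any $C^*$-algebra $\A$, and let $I$ be any set. The formulas
$$v_i=Te^{(i)},\qquad T((a_i)_i)=\sum_{i\in I}v_ia_i$$
give a bijection, preserving the bounds, between the surjections in $\mathbb L(\ell^2(I,\A),X)$ and the weak frames for $X$ indexed by $I$. The following are equivalent:
\begin{itemize}
\item[(a)] $T$ is adjointable;
\item[(b)] the sum in \eqref{frame} belongs to $\A$ for every $x\in X$;
\item[(c)] $(v_i)_i$ is a frame or an outer frame.
\end{itemize}
\end{theorem}

\begin{proof}
Put $E=\ell^2(I,\A)$. A map $T\in\mathbb L(E,X)$ is recovered from the $v_i=Te^{(i)}$ by the second formula. Since $\sum_ie^{(i)}e^{(i)*}=p_E$, we have
\begin{equation}\label{TT}
x^*TT^*x=\sum_{i\in I}\la x,v_i\ra\la v_i,x\ra,\quad\forall x\in X.
\end{equation}
So a surjection with bounds $A$ and $B$ yields a weak frame with these bounds.

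Conversely, let $(v_i)_i$ be a weak frame. Lemma~\ref{basic}(a) gives $\sum_{i\in F}v_iv_i^*\le Bp_X$ for finite $F$. Therefore
$$\Big\|\sum_{i\in F}v_ia_i\Big\|^2\le B\Big\|\sum_{i\in F}a_i^*a_i\Big\|,$$
and the second formula defines $T\in\mathbb L(E,X)$. By \eqref{TT} and Lemma~\ref{basic}(a), we have $Ap_X\le TT^*\le Bp_X$.

The equivalence of (a) and (b) is Lemma~\ref{basic}(c), and (c) implies (b). If $T$ is adjointable, then so is each $v_i$, and $(\la v_i,x\ra)_i=T^*x\in\ell^2(I,\A)$. This gives (c).
\end{proof}

In particular, a weak frame with $A=B$ is a frame or an outer frame. Parseval frames and outer Parseval frames correspond to coisometries.

\section{Changes of coordinates}

We need two lemmas. The first is due to Brown (\cite[Theorem 3.1]{Br}; see also \cite{BL}), and we include its short proof.

\begin{lemma}\label{brown}
If $E$ is countably generated and $S\in\mathbb L(E,F)$ is bijective, then $E$ and $F$ are unitarily equivalent.
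\end{lemma}

\begin{proof}
Let $h\in\KK(E)$ be strictly positive. Then $k=Sh\in\KK(E,F)$ has dense range, and $k^*k\ge\|S^{-1}\|^{-2}h^2$. So $|k|$ is strictly positive, and $|k|y\mapsto ky$ extends to a unitary.
\end{proof}

The second lemma is a norm-preserving form of the projectivity theorem of \cite{BL}, without separability. The reduction to lifting a strictly positive element follows \cite[Theorem 4.13]{Br}.

\begin{lemma}\label{lift}
Let $X$ be countably generated, and let $T\in\mathbb L(E,X)$ satisfy $TT^*\ge p_X$. Then there is $R\in\mathbb L(X,E)$ with $TR=1$ and $\|R\|\le1$.
\end{lemma}

\begin{proof}
Let $h\in\KK(X)$ be strictly positive. It suffices to find $k\in\KK(X,E)$ with $Tk=h$ and $k^*k\le h^2$, since $hx\mapsto kx$ then extends to the required $R$.

The map $l\mapsto Tl$ from $p_E\LL$ to $p_X\LL$ is surjective, because its second adjoint is. So some $k\in\KK(X,E)$ satisfies $Tk=h$. The kernel $\mathcal R$ of this map is a closed right ideal of $\LL$. Let $(u_\lambda)$ be an increasing approximate unit for $\mathcal R\cap\mathcal R^*$, with supremum $p\in\LL^{**}$. Then $Tu_\lambda=0$, and $p\LL^{**}$ is the weak$^*$ closure of $\mathcal R$. By surjectivity, this closure is the kernel of the second adjoint. Consequently
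$$p_E-p=T^*(TT^*)^{-1}T\le T^*T.$$
Thus $k^*(1-p)k\le h^2$ whenever $Tk=h$.

Suppose now that $Tk=h$ and $k^*k\le h^2+\eps$, and let $\delta>0$. The elements $k^*(1-u_\lambda)k$ of $\KK(X)$ decrease to $k^*(1-p)k$. By Dini's argument on the quasi-state space of $\KK(X)$, there is $u=u_\lambda$ such that
$$d:=h^2+\delta-k^*(1-u)k\ge0$$
in $\BB(X)$. Note that $k^*uk\le d+\eps$. Put
$$c=d^{1/2}(d+\eps)^{-1/2},\qquad k'=(1-u)k+ukc.$$
Then $Tk'=h$. Since the row $\big((1-u)^{1/2},u^{1/2}\big)$ is a contraction,
$$k'^*k'\le k^*(1-u)k+ck^*ukc\le k^*(1-u)k+d=h^2+\delta.$$
Moreover,
$$\|k-k'\|^2\le\|(1-c)(d+\eps)(1-c)\|=\|(d+\eps)^{1/2}-d^{1/2}\|^2\le\eps.$$
Repeating this step with $\delta=\eps/4$ produces a Cauchy sequence, whose limit has the required properties.
\end{proof}

\begin{prop}\label{countable}
Let $E$ be countably generated, and let $T\in\mathbb L(E,X)$ be a surjection with bounds $A$ and $B$. Put $s=\sqrt{1-A/B}$. There is an automorphism $G$ of $E$ such that $TG$ is a coisometry and
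\begin{equation}\label{Gbounds}
\|G\|^2\le\frac{1+s}{A},\qquad\|G^{-1}\|^2\le\frac{A}{1-s}.
\end{equation}
In particular, $\|G\|\|G^{-1}\|\le\Lambda(A,B)$.
\end{prop}

\begin{proof}
After scaling we may assume that $A=1$. The module $X=TE$ is countably generated, so Lemma~\ref{lift} provides a contractive right inverse $R$. With $N=\ker T$, the map
$$S:X\oplus N\to E,\qquad S(x,z)=Rx+z,$$
is a bounded bijection, and $TS(x,z)=x$. By Lemma~\ref{brown} there is a unitary $W:E\to X\oplus N$. Put $G=SW$. Then $TG$ is a coisometry, and it remains to estimate $S$.

Fix a state $\varphi$, and let all norms in the rest of the proof be $\|\cdot\|_\varphi$. In $E_\varphi$ write $Rx=y+y'$, with $y$ in the closure of the image of $N$ and $y'$ orthogonal to it. Since $T_\varphi y'=x$, we have $\|y'\|^2\ge\|x\|^2/B=(1-s^2)\|x\|^2$. As $\|Rx\|\le\|x\|$, it follows that $\|y\|\le s\|x\|$. Hence
$$\|Rx+z\|^2\le\|x\|^2+2s\|x\|\|z\|+\|z\|^2\le(1+s)(\|x\|^2+\|z\|^2).$$
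If $s>0$, then $\|z\|^2\le(1-s)^{-1}\|y+z\|^2+s^{-1}\|y\|^2$. This gives
$$\|y+z\|^2\ge(1-s)\|z\|^2-s(1-s)\|x\|^2,$$
which also holds if $s=0$, since then $y=0$. Therefore
$$\|Rx+z\|^2=\|y'\|^2+\|y+z\|^2\ge(1-s)(\|x\|^2+\|z\|^2).$$
Taking suprema over $\varphi$ proves \eqref{Gbounds}. Finally, $\sqrt{(1+s)/(1-s)}=\Lambda(A,B)$.
\end{proof}

For adjointable $T$, functional calculus gives the smaller constant $\sqrt{B/A}$. In general $\Lambda(A,B)$ cannot be improved.

\begin{prop}\label{sharp}
The operator $T$ of Example~\ref{first} has bounds $1$ and $B=1+\beta^2$. If $G$ is an automorphism of $\ell^2(\A)$ such that $TG$ is adjointable, then $\|G\|\|G^{-1}\|\ge\Lambda(1,B)$.
\end{prop}

\begin{proof}
The bounds follow from $TT^*=1+\beta^2\sum_na_n^2$. The kernel of the adjointable surjection $TG$ is orthogonally complemented; let $P$ be the projection onto its complement. The idempotent $Q=GPG^{-1}$ has kernel $\ker T$. So there is $r=(r_n)_n\in\ell^2(\A)$ with $Tr=1$ and $Qy=r\cdot Ty$ for all $y$.

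Choose states $\varphi_n$ with $\varphi_n(a_n)=1$. Then $\varphi_n(c)=\varphi_n(a_nc)$ for all $c\in\A$, so $Tr=1$ gives
$$\varphi_n(r_1)=1-\beta\varphi_n(r_n)\to1.$$
The vector $y_n=B^{-1}(e^{(1)}+\beta e^{(n)})$ has norm $B^{-1/2}$. Moreover, $Qy_n=rB^{-1}(1+\beta^2a_n)$ and $r$ have the same image in $\ell^2(\A)_{\varphi_n}$. Hence $\|Q_{\varphi_n}\|\ge\sqrt B\,|\varphi_n(r_1)|$.

A non-zero idempotent $q$ on a Hilbert space has a matrix $\left(\begin{smallmatrix}1&Z\\0&0\end{smallmatrix}\right)$, from which one reads off $\|2q-1\|=\|q\|+\sqrt{\|q\|^2-1}$. Therefore
$$\|G\|\|G^{-1}\|\ge\|G(2P-1)G^{-1}\|\ge\sup_n\|2Q_{\varphi_n}-1\|\ge\sqrt B+\sqrt{B-1}.\qedhere$$
\end{proof}

\section{Frames of arbitrary cardinality}

Whether Proposition~\ref{countable} extends to larger domains depends on the following property of the algebra.

\begin{definition}
A $C^*$-algebra $\A$ has \emph{property (C)} if every family of non-zero positive elements of $\A$, whose finite sums are all dominated by one element of $\A$, is countable.
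\end{definition}

We first show that a family violating (C) can be made almost orthogonal. The blocking argument is modelled on the proof by R.C.~James \cite{Ja} that $c_0$ is not distortable.

\begin{lemma}\label{james}
Suppose that $\A$ does not have property (C). Then there are a $\sigma$-unital hereditary subalgebra $\D\subseteq\A$, a positive contraction $b\in\D$, positive elements $g_t\in\D$ and states $\varphi_t$ of $\A$, indexed by $t=(n,\alpha)\in\NN\times\omega_1$, such that:
\begin{itemize}
\item[(a)] $bg_t=g_t$ for all $t$, and $\sum_tg_t\le1$;
\item[(b)] $\varphi_{n\alpha}(g_{n\alpha})>1-4^{-n}$;
\item[(c)] $\|g_tg_{n\alpha}\|\le2^{1-n}$ whenever $t\ne(n,\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(c_\xi)_{\xi<\omega_1}$ be non-zero positive elements whose finite sums are dominated by $a\in\A$. They lie in $\D=\overline{a\A a}$. Choose an approximate unit $(u_k)_k$ of $\D$ with $u_{k+1}u_k=u_k$. For some $k$, uncountably many of the elements $u_kc_\xi u_k$ are non-zero. We replace the family by these elements and put $b=u_{k+1}$. Now $bc_\xi=c_\xi$, and the finite sums are still bounded.

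The function
$$\gamma\mapsto\sup\Big\{\Big\|\sum_{\xi\in F}c_\xi\Big\|:F\subseteq[\gamma,\omega_1)\text{ finite}\Big\}$$
is positive and non-increasing on $\omega_1$, so it is eventually constant. After discarding countably many elements and scaling, we may assume that it is identically $1$. By transfinite recursion, choose pairwise disjoint finite sets $F_t$ such that the sums $h_t=\sum_{\xi\in F_t}c_\xi$ satisfy $\|h_{n\alpha}\|>1-4^{-n}$. This is possible because at each stage the sets already chosen have a common bound below $\omega_1$. Clearly $\sum_th_t\le1$.

Let $f_n$ be a continuous function on $[0,1]$ with $0\le f_n(\tau)\le\tau$, which vanishes for $\tau\le1-2\cdot4^{-n}$ and equals $\tau$ for $\tau\ge1-4^{-n}$. Put $g_{n\alpha}=f_n(h_{n\alpha})$, and let $\varphi_t$ be a state norming $g_t$. Then (a) and (b) hold. For $t\ne(n,\alpha)$ we have $g_t^2\le h_t\le1-h_{n\alpha}$. Hence
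$$g_{n\alpha}g_t^2g_{n\alpha}\le g_{n\alpha}(1-h_{n\alpha})g_{n\alpha}\le2\cdot4^{-n},$$
which gives (c).
\end{proof}

\begin{prop}\label{c0}
A $C^*$-algebra has property (C) if and only if none of its $\sigma$-unital hereditary subalgebras has a closed subspace isomorphic to $c_0(\omega_1)$.
\end{prop}

\begin{proof}
If (C) fails, take $g_t$ and $\varphi_t$ from Lemma~\ref{james}. We have $\varphi_t(g_t)>3/4$ and $\sum_{t'\ne t}\varphi_t(g_{t'})<1/4$. So, for finitely supported scalars $\lambda_t$,
$$\tfrac12\max_t|\lambda_t|\le\Big\|\sum_t\lambda_tg_t\Big\|\le\max_t|\lambda_t|.$$

Conversely, let $(a_\xi)_{\xi<\omega_1}$ be equivalent to the unit vector basis of $c_0(\omega_1)$ and lie in a subalgebra with a strictly positive element $h$. A finite sum $\sum a_\xi^*a_\xi$ is the average of $|\sum\pm a_\xi|^2$ over all signs, so these sums are bounded by a constant $M$. The elements $ha_\xi^*a_\xi h$ are non-zero, and their finite sums are dominated by $Mh^2$.
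\end{proof}

\begin{remark}
Every algebra with a faithful state has property (C). This covers separable algebras, $\BB(\ell^2)$ and the reduced $C^*$-algebras of all discrete groups. Algebras of compact operators have it too. For $C(K)$ it is the countable chain condition on $K$, by a theorem of H.P.~Rosenthal \cite{Ro}. It fails for $\ell^\infty/c_0$ and for the Calkin algebra.
\end{remark}

We now prove the positive half of the main results.

\begin{lemma}\label{components}
Let $X$ be the closed linear span of countably generated submodules $X_i$, $i\in I$, each of which is orthogonal to all but countably many of the others. Then $I$ has a partition into countable sets $C$ such that $X$ is the orthogonal sum of the modules $X_C=\overline{\sum_{i\in C}X_i}$. Moreover, a module has a frame if and only if it is an orthogonal sum of countably generated modules.
\end{lemma}

\begin{proof}
Join $i$ and $j$ if $X_i$ and $X_j$ are not orthogonal, and take the connected components of this graph. A frame $(x_i)_i$ generates $X$, and norm convergence of \eqref{frame} at $x=x_i$ shows that $\la x_i,x_j\ra\ne0$ for only countably many $j$. So the first assertion applies to $X_i=\overline{x_i\A}$. Conversely, the union of Parseval frames for the summands of an orthogonal sum is a Parseval frame.
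\end{proof}

\begin{prop}\label{positive}
Let $E$ be a module with a frame, and let $T\in\mathbb L(E,X)$ be a surjection with bounds $A$ and $B$. If the closed ideal spanned by $\la X,X\ra$ has property (C), then there is an automorphism $G$ of $E$ satisfying \eqref{Gbounds} such that $TG$ is a coisometry.
\end{prop}

\begin{proof}
Write $E=\bigoplus_iE_i$ with each $E_i$ countably generated. Fix $x\in X$. For every $j$ with $\la x,TE_j\ra\ne\{0\}$, choose $y_j$ in the unit ball of $E_j$ such that $c_j=\la x,Ty_j\ra\ne0$. The $y_j$ are mutually orthogonal, so for finite $F$
$$\sum_{j\in F}c_jc_j^*=x^*T\Big(\sum_{j\in F}y_jy_j^*\Big)T^*x\le B\la x,x\ra.$$
By property (C) there are only countably many such $j$. Letting $x$ run through a countable generating set of $X_i=\overline{TE_i}$, we see that Lemma~\ref{components} applies.

Thus $T$ is the orthogonal sum of maps $T_C$ from the countably generated modules $E_C=\bigoplus_{i\in C}E_i$ to $X_C$. By Lemma~\ref{basic}(b), each $T_C$ is a surjection with bounds $A$ and $B$. Let $G$ be the orthogonal sum of the automorphisms that Proposition~\ref{countable} provides for the $T_C$.
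\end{proof}

The negative half is the following construction. Its index set is $\aleph_1$, and its frame bounds can be as close to each other as we please; by Theorem~\ref{corr} they cannot be equal.

\begin{prop}\label{negative}
Suppose that $\A$ does not have property (C), and let $0<\theta\le1$. There is a Hilbert $\A$-module $X$ which has no frame, but which contains a weak frame of cardinality $\aleph_1$ with bounds $(1+\theta)^{-2}$ and $(1+\theta)^2$. For $\theta=1$, the synthesis operator of this weak frame has no bounded $\A$-linear right inverse.
\end{prop}

\begin{proof}
We keep the notation of Lemma~\ref{james}. Let $\A^{**}$ act faithfully and normally on a Hilbert space $H$, and put $K=\ell^2(\NN,H)\oplus\ell^2(\omega_1,H)$. Denote by $x_n:H\to K$ and $\iota_\alpha:H\to K$ the coordinate embeddings of the two summands. With strongly convergent sums, define
$$s_\alpha=\sum_ng_{n\alpha}^2,\qquad d_\alpha=(1-\theta^2s_\alpha)^{1/2},$$
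$$y_\alpha=\theta\sum_nx_ng_{n\alpha}+\iota_\alpha d_\alpha,\qquad z_{n\alpha}=\theta\iota_\alpha g_{n\alpha}.$$
Let $(v_i)_{i\in I}$ be the family of all $x_n$, $y_\alpha$ and $z_{n\alpha}$.

We claim that $v_i^*v_j\in\D+\mathbb C1$ for all $i,j$. Up to adjoints, the products that may be non-zero are
\begin{align*}
x_n^*x_n&=y_\alpha^*y_\alpha=1,& x_n^*y_\alpha&=\theta g_{n\alpha},& z_{m\alpha}^*z_{n\alpha}&=\theta^2g_{m\alpha}g_{n\alpha},\\
y_\alpha^*z_{n\alpha}&=\theta d_\alpha g_{n\alpha},& y_\alpha^*y_\beta&=\theta^2\sum_ng_{n\alpha}g_{n\beta}\quad(\alpha\ne\beta).
\end{align*}
The last series converges absolutely by Lemma~\ref{james}(c). So does the series $s_\alpha g_{n\alpha}=\sum_mg_{m\alpha}^2g_{n\alpha}$. Hence left multiplication by $s_\alpha$ preserves the $C^*$-algebra generated by $\{g_{m\alpha}:m\in\NN\}$. The same is then true for $d_\alpha$, so $d_\alpha g_{n\alpha}\in\D$. This proves the claim.

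Next we show that
\begin{equation}\label{ambient}
(1+\theta)^{-2}\le\sum_{i\in I}v_iv_i^*\le(1+\theta)^2
\end{equation}
on $K$. For finitely supported $(\xi_n)_n$ and $(\eta_\alpha)_\alpha$, the Cauchy--Schwarz inequality and Lemma~\ref{james}(a) give
$$\Big|\sum_{n,\alpha}(g_{n\alpha}\xi_n|\eta_\alpha)\Big|^2\le\sum_{n,\alpha}(g_{n\alpha}\xi_n|\xi_n)\sum_{n,\alpha}(g_{n\alpha}\eta_\alpha|\eta_\alpha)\le\|\xi\|^2\|\eta\|^2.$$
So $(\Gamma\xi)_\alpha=\sum_ng_{n\alpha}\xi_n$ defines a contraction $\Gamma$. For $\zeta=(\xi,\eta)\in K$, the family $(v_i^*\zeta)_i$ is
$$\big(\xi,\ (d_\alpha\eta_\alpha)_\alpha,\ (\theta g_{n\alpha}\eta_\alpha)_{n,\alpha}\big)+\big(0,\ \theta\Gamma\xi,\ 0\big).$$
The first term has norm $\|\zeta\|$, and the second has norm at most $\theta\|\xi\|$. If $\rho$ is the norm of their sum, then $\|\xi\|\le\rho$. Therefore $\rho\le(1+\theta)\|\zeta\|$ and $\|\zeta\|\le(1+\theta)\rho$, which is \eqref{ambient}.

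Let $X$ be the norm-closed linear span of the sets $v_i\D\A$. By the claim, $X$ is a Hilbert $\A$-module with $\la x,y\ra=x^*y$, and $v_i^*X\subseteq\overline{\D\A}$. Choose positive $f_k\in\D$ such that the partial sums of $\sum_kf_k^2$ form an approximate unit for $\D$. Then
$$\sum_k\la x,v_if_k\ra\la v_if_k,x\ra=x^*v_iv_i^*x,\quad\forall x\in X.$$
By \eqref{ambient}, $(v_if_k)_{i,k}$ is a weak frame in $X$ with the stated bounds.

For $\gamma<\omega_1$, let $X_\gamma$ be defined like $X$, but using only the $x_n$ and those $y_\beta$, $z_{n\beta}$ with $\beta<\gamma$. Every countably generated submodule of $X$ lies in some $X_\gamma$. We claim that
\begin{equation}\label{null}
\lim_{n\to\infty}\varphi_{n\gamma}(\la x_nb,w\ra)=0,\quad\forall w\in X_\gamma.
\end{equation}
By linearity and density, it suffices to take $w=v_ia$ with $a\in\overline{\D\A}$. If $v_i$ is some $x_m$ or $z_{m\beta}$, the inner product vanishes for large $n$. If $v_i=y_\beta$ with $\beta<\gamma$, it equals $\theta g_{n\beta}a$, and
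$$|\varphi_{n\gamma}(g_{n\beta}a)|^2\le\|a\|^2\varphi_{n\gamma}(g_{n\beta})\le\|a\|^2\big(1-\varphi_{n\gamma}(g_{n\gamma})\big)\le4^{-n}\|a\|^2.$$
This proves \eqref{null}.

Suppose that $X$ has a frame. By Lemma~\ref{components} there is an orthogonal projection $P$ onto a countably generated submodule containing all $x_nb$. Choose $\gamma$ with $PX\subseteq X_\gamma$, and put $w=P(y_\gamma b)$. Then $\la x_nb,w\ra=\la x_nb,y_\gamma b\ra=\theta g_{n\gamma}$. So the limit in \eqref{null} is $\theta$, a contradiction.

Finally, let $\theta=1$, and suppose that the synthesis operator $T$ has a bounded right inverse $R$. Let $Q$ be the projection onto a countable set of coordinates supporting all $R(x_nb)$. Then $P=TQR$ fixes every $x_nb$, and its range lies in some $X_\gamma$. Put $w=P(y_\gamma b)$ again. We have
$$\|w-x_nb\|_{\varphi_{n\gamma}}^2\le\|P\|^2\|y_\gamma b-x_nb\|_{\varphi_{n\gamma}}^2=2\|P\|^2\varphi_{n\gamma}(b^2-g_{n\gamma})\le2\|P\|^24^{-n}.$$
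Also $\|x_nb\|^2_{\varphi_{n\gamma}}=\varphi_{n\gamma}(b^2)\to1$, because $g_{n\gamma}\le b^2\le1$. So the limit in \eqref{null} is $1$, again a contradiction.
\end{proof}

We can now state the main results. The first needs no assumption on $\A$.

\begin{theorem}\label{general}
For every $C^*$-algebra $\A$ the following are equivalent:
\begin{itemize}
\item[(a)] No $\sigma$-unital hereditary subalgebra of $\A$ contains an isomorphic copy of $c_0(\omega_1)$.
\item[(b)] Whenever a weak frame $(x_i)_{i\in I}$ for a Hilbert $\A$-module $X$ is contained in $X$, with bounds $A,B$ and synthesis operator $T$, there is an automorphism $G$ of $\ell^2(I,\A)$ such that $\|G\|\|G^{-1}\|\le\Lambda(A,B)$ and $TG$ is the synthesis operator of a Parseval frame.
\item[(c)] Every synthesis operator as in (b) has a bounded $\A$-linear right inverse.
\item[(d)] Every Hilbert $\A$-module that contains a weak frame has a frame.
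\end{itemize}
If $\A$ has a frame as a module over itself, these conditions are also equivalent to:
\begin{itemize}
\item[(e)] For every $I$, every $X$ and every surjection $T\in\mathbb L(\ell^2(I,\A),X)$ with bounds $A,B$, there is an automorphism $G$ of $\ell^2(I,\A)$ such that $\|G\|\|G^{-1}\|\le\Lambda(A,B)$ and $TG$ is the synthesis operator of a Parseval frame or an outer Parseval frame.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{c0}, (a) is property (C). Assume it, and let $(x_i)_i$ be as in (b). This family is also a weak frame for $X$ over $\tilde\A$, so $T$ extends to a surjection from $\ell^2(I,\tilde\A)$ with the same bounds. That module has a frame, and $\la X,X\ra\subseteq\A$. Proposition~\ref{positive} gives an automorphism $G$ of $\ell^2(I,\tilde\A)$ for which $TG$ is a coisometry. As $\tilde\A$ is unital, the vectors $TGe^{(i)}$ lie in $X$ and form a Parseval frame. Both $G$ and $G^{-1}$ preserve $\ell^2(I,\A)=\overline{\ell^2(I,\tilde\A)\A}$, so (b) follows.

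Condition (b) implies (d), and it implies (c) because $G(TG)^*$ is a right inverse. By Proposition~\ref{negative}, each of (c) and (d) implies (a).

If $\A$ has a frame, then so does $\ell^2(I,\A)$, by Lemma~\ref{components}. Then (a) implies (e) by Proposition~\ref{positive} and Theorem~\ref{corr}, and (e) implies (c) as before.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be a $\sigma$-unital $C^*$-algebra, and let $I$ be a set.
\begin{itemize}
\item[(a)] Suppose that $I$ is countable, or that $\A$ contains no isomorphic copy of $c_0(\omega_1)$. Then for every surjection $T\in\mathbb L(\ell^2(I,\A),X)$ with bounds $A$ and $B$ there is an automorphism $G$ of $\ell^2(I,\A)$ with
$$\|G\|\|G^{-1}\|\le\sqrt{B/A}+\sqrt{B/A-1}$$
such that $TG$ is the synthesis operator of a Parseval frame or an outer Parseval frame for $X$. The estimate is optimal whenever $I$ is infinite and $\A$ is unital and infinite dimensional.
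\item[(b)] In all other cases there is a bounded surjection from $\ell^2(I,\A)$, without a bounded $\A$-linear right inverse, onto a Hilbert $\A$-module that has no frame and no outer frame of any cardinality.
\end{itemize}
\end{theorem}

\begin{proof}
The module $\A$ is countably generated, so it has a frame. The existence of $G$ follows from Proposition~\ref{countable} and Theorem~\ref{corr} if $I$ is countable, and from Theorem~\ref{general} otherwise. Optimality is Proposition~\ref{sharp}, whose proof is unaffected by adding zero vectors.

For (b), use Proposition~\ref{c0} and Proposition~\ref{negative} with $\theta=1$, adding zero vectors if $|I|>\aleph_1$. An outer frame for $X$ would give an adjointable surjection onto $X$ from some $\ell^2(J,\A)$. This module has a frame, and adjointable surjections map frames to frames. So $X$ would have a frame.
\end{proof}

\begin{remark}
Without $\sigma$-unitality, the conclusion of (a) can fail already for $I=\NN$. Let $\A=\mathsf B\otimes\KK(\ell^2(\omega_1))$, where $\mathsf B$ is unital and contains $c_0(\omega_1)$. Then $\A$ has a frame, it fails property (C), and $\ell^2(\A)$ is unitarily equivalent to $\ell^2(\omega_1,\A)$. So the conclusion of (b) holds for $\ell^2(\A)$. For algebras that have no frame as modules over themselves, we do not know an intrinsic characterization of condition (e) in Theorem~\ref{general}.
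\end{remark}

\section{Turning outer frames into frames}

We return to sequences, and ask when the outer frames in Theorem~\ref{main}(a) can be avoided. Over a unital algebra there are none, so let $\A$ be non-unital and $\sigma$-unital.

A separable stable $C^*$-algebra $\mathsf B$ has the \emph{corona factorization property} if every full projection in $M(\mathsf B)$ is Murray--von Neumann equivalent to $1$. Finite nuclear dimension is sufficient \cite{Rob}. We use the following theorem of D.~Kucerovsky and P.W.~Ng \cite{KN}: if $\mathsf B$ has this property, and $\mathsf B$ is an ideal of a separable $C^*$-algebra $\mathsf C$ with $\mathsf C/\mathsf B$ stable, then $\mathsf C$ is stable.

\begin{theorem}\label{inner}
Let $\A$ be non-unital and $\sigma$-unital, and let $T\in\mathbb L(\ell^2(\A),X)$ be a surjection with bounds $A,B$ and kernel $N$. Consider the conditions:
\begin{itemize}
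\item[(a)] There is an automorphism $G$ of $\ell^2(\A)$ such that $TG$ is the synthesis operator of a frame for $X$.
\item[(b)] There is a sequence $(w_n)_n$ in $M(N)$ with $\la w_n,w_m\ra-\delta_{nm}1\in\A$ for all $n,m$.
\end{itemize}
Then (a) implies (b). The converse holds if $\A$ is commutative, or if $\A$ is separable and $\A\otimes\KK(\ell^2)$ has the corona factorization property. In these cases the frame can be taken Parseval, with $\|G\|\|G^{-1}\|\le\Lambda(A,B)$.
\end{theorem}

\begin{proof}
Put $E=\ell^2(\A)$. If $G$ is an automorphism and $TG$ is adjointable, then $\ker TG$ is a direct summand of $E$, hence countably generated. By Lemma~\ref{brown} it is unitarily equivalent to $N$. So we may replace $T$ by $TG$ when considering (b).

If $T$ is the synthesis operator of a frame $(x_n)_n$, put $w_n=e^{(n)}-T^*(TT^*)^{-1}x_n$. This is the projection of $e^{(n)}$ to $M(N)$, and it differs from $e^{(n)}$ by an element of $E$. Thus (b) holds.

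Now assume (b). By Proposition~\ref{countable} we may suppose that $T$ is a coisometry, and it suffices to find a unitary $G$. Let $F$ be the closure of $E+\sum_nw_n\tilde\A$ in $M(E)$. It is a full, countably generated Hilbert $\tilde\A$-module. We have $\overline{F\A}=E$, and $F/E$ is a Hilbert space in which the images of the $w_n$ form an orthonormal basis. Since $Tw_n=0$, the extension of $T$ to $M(E)$ maps $F$ into $X$. It is therefore enough to find a unitary $U:\ell^2(\tilde\A)\to F$. Indeed, $U$ then restricts to a unitary $G$ of $E$, and $TGe^{(n)}\in X$ for all $n$.

In the case of the corona factorization property, consider the exact sequence
$$0\to\KK(E)\to\KK(F)\to\KK(F/E)\to0.$$
By the theorem quoted above, $\KK(F)$ is stable. Hence $F$ is unitarily equivalent to the sum of countably many copies of itself. For a full, countably generated module over $\tilde\A$, this sum is $\ell^2(\tilde\A)$ \cite[Proposition 7.4]{La}.

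Let $\A$ be commutative. We claim that for every finite set $\Phi\subseteq F$ and every $\eps>0$ there is $u\in F$ with $\la u,u\ra=1$ and $\|\la u,y\ra\|<\eps$ for $y\in\Phi$. By approximation, we may assume that $\Phi\subseteq E\cup\{w_1,\ldots,w_k\}$. Put $w=w_{k+1}$. The elements $\la w,w\ra-1$ and $\la w,y\ra$, $y\in\Phi$, lie in $\A$. Choose a positive contraction $a\in\A$ such that $(1-a)^{1/2}$ almost annihilates them, and put
$$u'=w(1-a)^{1/2}+e^{(m)}a^{1/2}.$$
For every $y\in M(E)$ we have $ya^{1/2}\in E$. So, by commutativity,
$$\la e^{(m)}a^{1/2},y\ra=\la e^{(m)},ya^{1/2}\ra\to0\quad\text{as }m\to\infty.$$
For large $m$, therefore, $\la u',u'\ra$ is close to $1$ and the $\la u',y\ra$, $y\in\Phi$, are small. Normalizing $u'$ proves the claim.

Let $(y_j)_j$ generate $F$. Choose $u_n\in F$ recursively with $\la u_n,u_n\ra=1$, and with $\|\la u_n,u_j\ra\|<4^{-n}$ and $\|\la u_n,y_j\ra\|<4^{-n}$ for $j<n$. The Gram matrix of $(u_n)_n$ is within $2/9$ of the identity. So $e^{(n)}\mapsto u_n$ defines a map from $\ell^2(\tilde\A)$ to $F$ that is bounded and bounded below. It is adjointable, because $(\la u_n,y_j\ra)_n\in\ell^2(\tilde\A)$ for each $j$. Thus $F$ has a direct summand unitarily equivalent to $\ell^2(\tilde\A)$, and Kasparov's theorem gives $U$.
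\end{proof}

For $\A=c_0$, condition (b) says that the dimensions of the fibres of $N$ tend to infinity. The outer frame of \cite[Example 1.7]{AB} has kernel zero, so no change of coordinates makes it a frame.

We conclude by showing that (b) does not imply (a) for all separable algebras. The use of Euler classes follows M.~R\o rdam's construction of a non-stable extension of stable algebras \cite{Ror}.

\begin{example}\label{euler}
Let $Z=\prod_{k\ge1}(S^2)^k$ and $\mathsf B=C(Z)$. Let $L_k$ be the external tensor product of $k$ Hopf line bundles over the $k$-th factor $(S^2)^k$, pulled back to $Z$, and let $Y_k$ be its module of sections. Put
$$Y=\bigoplus_kY_k,\qquad Y'=\bigoplus_kY_k^{\oplus k}.$$
For dimension reasons, $L_k^{\oplus(k+1)}$ has a nowhere vanishing section. By Kasparov's theorem, both $Y\oplus Y'$ and $Y^{\oplus\infty}$ are unitarily equivalent to $\ell^2(\mathsf B)$.

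On the other hand, $Y'$ contains no $y$ with $\la y,y\ra$ invertible. Otherwise a truncation of $y$ would be a nowhere vanishing section of $\bigoplus_{k\le m}L_k^{\oplus k}$ for some $m$. But over $\prod_{k\le m}(S^2)^k$ this bundle has Euler class
$$\prod_{k\le m}(\omega_{k1}+\dots+\omega_{kk})^k=\prod_{k\le m}k!\,\omega_{k1}\cdots\omega_{kk}\ne0,$$
where the $\omega_{kj}$ are the Euler classes of the Hopf bundles.

Let $\A=\KK(Y)$. The functor $W\mapsto\KK(Y,W)$ is an equivalence from Hilbert $\mathsf B$-modules to Hilbert $\A$-modules, and $M(\KK(Y,W))=\BB(Y,W)$. With $N=\KK(Y,Y')$ we get $\A\oplus N\cong\ell^2(\A)$. Let $T$ be the projection onto $X=\A$. Define $w_n:Y\to Y'$ to be zero on $Y_k$ for $k<n$, and to map $Y_k$ identically onto the $n$-th summand of $Y_k^{\oplus k}$ for $k\ge n$. These multipliers satisfy (b).

Suppose that (a) holds, and let $T_0$ be the synthesis operator of the resulting frame. Its kernel is unitarily equivalent to $N$. Together with the coisometry $(T_0T_0^*)^{-1/2}T_0$, this gives a unitary from $\ell^2(\A)$ to $\A\oplus N$ under which $e^{(1)}$ has its first component in $\A$. In terms of $\mathsf B$-modules, we obtain an adjointable isometry $u:Y\to Y\oplus Y'$ such that $(uY)^\perp\cong\ell^2(\mathsf B)$ and $j^*u$ is compact, where $j:Y\to Y\oplus Y'$ is the inclusion.

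Choose $m$ such that $j^*u$ has norm less than $1$ on $Y_{>m}=\bigoplus_{k>m}Y_k$. The restrictions of $(1-\tau)j+\tau u$ to $Y_{>m}$, for $0\le\tau\le1$, are adjointable and bounded below. Their range projections form a norm-continuous path, so $jY_{>m}$ and $uY_{>m}$ have unitarily equivalent complements. With $Y_{\le m}=\bigoplus_{k\le m}Y_k$, this gives
$$Y_{\le m}\oplus Y'\cong Y_{\le m}\oplus\ell^2(\mathsf B)\cong\ell^2(\mathsf B).$$
The projection $p$ of $\ell^2(\mathsf B)$ onto the first summand on the left is compact, so $\|pe^{(n)}\|\to0$. For large $n$, the vector $y=(1-p)e^{(n)}\in Y'$ therefore has $\la y,y\ra$ invertible, which is impossible.
\end{example}

\end{document}
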